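\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\items}{\mathcal{M}}
\newcommand{\TPS}{\widehat{TPS}}

\title{Half of Every Feasible Share:\\ A Short Proof and a Polynomial Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to agents with additive valuations and arbitrary entitlements. Babaioff and Feige proved that some allocation gives each agent at least half of the value promised to her by any feasible share, and that no larger fraction is possible. They also showed how to achieve a fraction of $\frac12-\varepsilon$ in polynomial time.

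We give a short, self-contained proof of their theorem. It uses a bidding rule with three cases, and a duplication step for an agent who holds more than half of the money. The proof yields a polynomial time algorithm that achieves the fraction $\frac12$ exactly.
\end{abstract}

\section{Introduction}

Heirs to an estate may agree on the size of each claim and still disagree on what a fair division of indivisible items is. Each of them may favor the fairness notion that serves her best. Babaioff and Feige~\cite{BF24} showed that for share-based notions there is always a compromise in which each agent gets at least half of what she asks for. The purpose of this paper is to give a simple proof of that result.

\subsection{Background}\label{sec:background}

There are $n$ agents and a set $\items$ of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$ and an \emph{entitlement} $b_i>0$, where $\sum_i b_i=1$. An \emph{allocation} partitions $\items$ into bundles $S_1,\ldots,S_n$. A \emph{share} is a function $s(v,b)$, non-decreasing in $b$, that specifies the value due to an agent with valuation $v$ and entitlement $b$. An allocation is \emph{acceptable} for $s$ if $v_i(S_i)\ge s(v_i,b_i)$ for all $i$, and $s$ is \emph{feasible} if every instance has an acceptable allocation. All shares in this paper are ex-post shares, that is, allocations are deterministic.

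\begin{definition}
A share $s'$ is \emph{$\rho$-dominating} if $s'(v,b)\ge\rho\cdot s(v,b)$ for every feasible share $s$, every additive valuation $v$ and every entitlement $b$.
\end{definition}

As in~\cite{BF24}, we work with the share $\TPS$. It is the truncated proportional share, evaluated after rounding the entitlement $b$ up to $\frac1k$, where $k=\lfloor \frac1b\rfloor$ (see Definition~\ref{def:tps}).

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For additive valuations over goods and arbitrary entitlements, the share $\frac12\TPS$ is feasible and $\frac12$-dominating. Its value and an acceptable allocation can both be computed in polynomial time.

For every $\rho>\frac12$ there is an instance, and a choice of a feasible share for each agent, such that every allocation gives some agent less than $\rho$ times her chosen share.
\end{theorem}

This is the main theorem of~\cite{BF24}, with a stronger algorithmic part. The algorithm there guarantees $(\frac12-\varepsilon)\TPS$, and its running time bound is exponential in $\frac1\varepsilon$.

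Babaioff and Feige derive their theorem from a statement about a bidding game, which we describe in Section~\ref{sec:game}. Our proof of Theorem~\ref{thm:main} does not need that statement, but one more lemma recovers it too.

\begin{theorem}[\cite{BF24}]\label{thm:safe}
In the bidding game, an agent with additive valuation $v$ and entitlement $b$ can secure a value of at least $\frac12\TPS(v,b)$, however the other agents play and however ties are broken.
\end{theorem}

\subsection{Overview of Our Techniques}

Agents receive budgets equal to their entitlements, and the items are auctioned one at a time. The proof in~\cite{BF24} distinguishes three ranges of $k$. For $k=1$ it characterizes the optimal bidding strategies, and then designs an approximation scheme for them. For $k\ge3$ it deals with the most valuable items and then lets the agent bid her values. For $k=2$ it uses a table of adjusted bids, a look ahead to the eighth item, and a case analysis of the ways in which the opponents can buy items cheaply. Two ideas let us avoid most of this work.

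\paragraph{One price for all $k\ge2$.}
Choose units in which the agent needs value $1$ and has budget $2$. The items are then worth at least $2k$, and the opponents hold less than $2k$. Let the agent bid $\frac43$ per unit of value. To defeat her, the opponents would have to pay more than $\frac43(2k-1)\ge 2k$. She can afford a total value of $\frac32$ at this price, so only items worth more than $\frac12$ need attention. For these items a short induction suffices, and $k=2$ is not a special case.

\paragraph{Twins for $k=1$.}
An agent with more than half of the money needs at most half of the value. We do not let her bid. We remove her, and use her money to pay for a twin of every other agent. The recursion then finds two disjoint ways to satisfy the other agents. She gives up the one that is worth less to her, and keeps everything else. Repeated duplication cannot make the instance large, because all of its players end up with disjoint nonempty bundles.

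\subsection{Related Work}

Feasibility and domination of shares were introduced in~\cite{BF22}. The truncated proportional share is due to Babaioff, Ezra and Feige~\cite{BEF22}, who also introduced the bidding game and analyzed bids that are proportional to values~\cite{BEF24}.

The closest work is~\cite{BF24}, and we know of no other proof of its main theorem. We take from it the benchmark $\TPS$, the argument for Proposition~\ref{prop:dom}, and the plan of an induction within the bidding game. Rules (R1) and (R2) below use the bids that~\cite{BF24} uses for huge and for large items, though we apply (R2) under a narrower condition. The instance in Proposition~\ref{prop:tight} is the two-agent case of their example, and Lemma~\ref{lem:steal} is a version of their role-swapping argument, with discrete bids in the spirit of~\cite{DP10}. The new ingredients are rule (R3) with its analysis, and the twin step. Cloning agents and letting one agent choose between two pieces are classical devices in cake cutting~\cite{RW98}, but we have not seen them combined in this way.

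Among later works on arbitrary entitlements, Barman, Rammohan and Sethia~\cite{BRS25} give every agent her full maximin share at the rounded entitlement, by making copies of items. Ezra and Garbuz~\cite{EG26} give every agent her full anyprice share when entitlements are small and their sum is bounded away from $1$. Such guarantees do not imply Theorem~\ref{thm:main}: with $k$ items of value $1$ and $\frac1{k+1}<b<\frac1k$, the anyprice share is $0$ and $\TPS$ is $1$.

\section{Model and Preliminaries}\label{sec:model}

The model is that of Section~\ref{sec:background}. In statements about running time, values and entitlements are rational numbers written in binary. It suffices to construct disjoint bundles, as leftover items can be given to anyone.

Given a valuation and a set of items, we list the item values as $x_1\ge x_2\ge\cdots$, padded with zeros. We write $X_\ell=\sum_{j>\ell}x_j$ for the value that remains after the best $\ell$ items are deleted.

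\begin{definition}\label{def:tps}
For a valuation $v$ over $\items$ and an entitlement $b$, let $k=\lfloor\frac1b\rfloor$, so that $\frac1{k+1}<b\le\frac1k$. Then
\[
\TPS(v,b)=\min_{0\le\ell<k}\frac{X_\ell}{k-\ell}.
\]
\end{definition}

This value is non-decreasing in $b$. It is computable in polynomial time, as it is $0$ if $k>m$ and a minimum of at most $m$ terms otherwise. It coincides with the definition in~\cite{BF24}, which is the largest $z$ with $\sum_j\min(x_j,z)=kz$. Indeed, for $z\ge0$ this sum equals $\min_{\ell\ge0}(\ell z+X_\ell)$, which is $kz$ at $z=\TPS(v,b)$ and is less than $kz$ for every larger $z$.

\paragraph{Ordered instances.}
By the reduction of Bouveret and Lema\^{\i}tre~\cite{BL16}, we may assume that all agents rank the items in the same order. To see this, create coupons $1,\ldots,m$, where each agent values coupon $r$ as much as her $r$th best item. This leaves $\TPS$ unchanged. Once the coupons are allocated, let the holder of coupon $r$ take her favorite remaining item, for $r=1,\ldots,m$. Only $r-1$ items are gone at that point, so her item is worth at least as much to her as the coupon.

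\section{Share Domination}

\begin{proposition}\label{prop:dom}
Every feasible share $s$ satisfies $s(v,b)\le\TPS(v,b)$. Hence $\frac12\TPS$ is $\frac12$-dominating.
\end{proposition}

\begin{proof}
Take $k=\lfloor\frac1b\rfloor$ agents with valuation $v$ and entitlement $b$. If $kb<1$, add an agent with entitlement $1-kb$. By feasibility there are $k$ disjoint bundles, each of value at least $s(v,b)$. For each $\ell<k$, at least $k-\ell$ of them contain none of the best $\ell$ items. Thus $X_\ell\ge(k-\ell)\,s(v,b)$.
\end{proof}

\section{The Bidding Rule and Main Positive Result}

We define the bidding game in Section~\ref{sec:game}, analyze a bidding rule in Section~\ref{sec:rule}, and add the twin step in Section~\ref{sec:alg}.

\subsection{The Bidding Game}\label{sec:game}

Each agent starts with a budget equal to her entitlement. In each round, every player submits a nonnegative bid that does not exceed her current budget. A highest bidder wins, pays her bid and takes an item of her choice. As the instance is ordered, we let the winner take the first remaining item.

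The \emph{target} of agent $i$ is $\frac12\TPS(v_i,b_i)$. Between rounds, the \emph{position} of a player consists of:
\begin{itemize}
\item her values $x_1\ge x_2\ge\cdots$ for the remaining items, with sums $X_\ell$ as above;
\item her \emph{need} $t$, which is her target minus the value that she has won;
\item her budget $B$, and the total budget $A\ge 0$ of the other players.
\end{itemize}
She is \emph{satisfied} if $t\le0$. We use only the following fact about the other players.
\begin{equation}\label{eq:pay}
\text{$A$ never increases, and it drops by at least her bid in every round that she loses.}\tag{$*$}
\end{equation}

\begin{definition}\label{def:strong}
For an integer $k\ge1$, a position with $t>0$ is \emph{$k$-strong} if
\[
A<kB\qquad\text{and}\qquad X_\ell\ge 2t(k-\ell)\quad\text{for all }0\le\ell<k .
\]
A position is \emph{strong} if it is $k$-strong for some $k$. A $1$-strong position, in which $A<B$ and $X_0\ge2t$, is called a \emph{majority position}.
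\end{definition}

An agent with a positive target starts in a strong position. For $k=\lfloor\frac1b\rfloor$ we have $1-b<kb$, and the inequalities on $X_\ell$ follow from Definition~\ref{def:tps}.

\subsection{The Bidding Rule}\label{sec:rule}

Each player divides the rounds into \emph{phases} of her own. At the start of a phase she chooses units of value and of money in which $t=1$ and $B=2$. Let $x_1\ge x_2\ge\cdots$ be the values that remain at that time, so that the $r$th round of the phase offers her $x_r$. The phase proceeds as follows.

\begin{itemize}
\item[(R1)] If $x_1\ge1$, she bids $2$. The phase ends after this round.
\item[(R2)] If $x_1<1$ and $x_3\ge\frac12$, she bids $1$ in each round. The phase ends when she has won twice or lost twice.
\item[(R3)] If $x_1<1$ and $x_3<\frac12$, she bids $\frac43x_r$ in the $r$th round. If $x_1>\frac34$ and she wins the first round, the phase \emph{ends early}, after that round. Otherwise it ends when she is satisfied.
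\end{itemize}

\begin{lemma}\label{lem:phase}
Suppose that \eqref{eq:pay} holds and that a player starts a phase in a $k$-strong position with $k\ge2$. Then she can afford all her bids in the phase, the items do not run out before it ends, and at its end she is satisfied or in a strong position.
\end{lemma}

\begin{proof}
At the start of the phase $A<2k\le X_0$. Primes denote quantities at its end.

\medskip\noindent\emph{Rule (R1).}
A win satisfies her. After a loss, $A'<2(k-1)$ and $X'_\ell=X_{\ell+1}\ge2(k-1-\ell)$ for $\ell<k-1$. Her position is $(k-1)$-strong.

\medskip\noindent\emph{Rule (R2).}
There are at least three items. The phase has at most three rounds, and she pays at most $2$. Two wins satisfy her, as $x_3\ge\frac12$.

If she loses the first two rounds, then $A'<2(k-1)$. All items are worth less than $1$, so $X'_\ell\ge2k-(\ell+2)\ge2(k-1-\ell)$. Her position is $(k-1)$-strong.

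Otherwise she wins exactly one of the first two rounds and loses the third. Then $B'=1$, $A'<2k-2$ and $0<t'\le1-x_2\le\frac12$. Among the first $\ell+3$ items, the second and third are each worth at most $1-t'$, and the others are each worth less than $1$. Hence for $\ell<2k-2$,
\[
X'_\ell\ \ge\ 2k-2(1-t')-(\ell+1)\ =\ (2k-3-\ell)+2t'\ \ge\ 2t'(2k-2-\ell).
\]
Her position is $(2k-2)$-strong.

\medskip\noindent\emph{Rule (R3).}
Her first bid is less than $\frac43$. Suppose that the phase ends early. Then $B'>\frac23$, so $A'<3kB'$, and $0<t'=1-x_1<\frac14$. The first $\ell+1$ items are worth at most $2x_1+\frac{\ell-1}2$ in total. For $\ell\ge1$ this follows from $x_3<\frac12$, and for $\ell=0$ from $x_1>\frac12$. Using $k\ge2$, we get for $\ell<3k$ that
\[
X'_\ell\ \ge\ \frac{4k-3-\ell}{2}+2t'\ \ge\ \frac{3k-1-\ell}{2}+2t'\ \ge\ 2t'(3k-\ell).
\]
Her position is $3k$-strong.

Suppose now that the phase does not end early. Let $y<1$ be the value that she has won in the phase before its $r$th round. She can afford that round's bid if $y+x_r\le\frac32$. For $r=2$ this holds because either $y=0$ or $x_2\le y=x_1\le\frac34$. For $r\ge3$ it holds because $x_r<\frac12$. If the items ran out before she was satisfied, she would have lost items worth more than $2k-1$. By \eqref{eq:pay}, $A$ would have dropped by more than $\frac43(2k-1)\ge2k$, which is impossible. So she is satisfied.
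\end{proof}

A decrease in $A$ preserves a strong position. Applying the lemma to one phase after another therefore gives the following.

\begin{corollary}\label{cor:rule}
Suppose that \eqref{eq:pay} holds, and that a player starts in a strong position and follows the rule. Until she is satisfied or reaches a majority position, an item remains and she can afford her next bid.
\end{corollary}

\subsection{The Allocation Algorithm}\label{sec:alg}

The procedure \textsc{Divide} receives the set $R$ of remaining items and a set of players. The \emph{state} of a player consists of her valuation, need and budget, and the record of her current phase. In the first call, $R=\items$ and the players are the agents.

\begin{enumerate}
\item Remove all satisfied players together with their money. If no player remains, stop.

\item If some player $i$ is in a majority position, remove her together with her money, and add for every other player a \emph{twin} with the same state. Call \textsc{Divide} on these players and on $R$. Let $Y_1$ be the set of items that the call gives to the originals, and $Y_2$ the set that it gives to the twins. Let $Y$ be whichever of the two is worth less to $i$, breaking a tie arbitrarily.

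Give $R\setminus Y$ to $i$. Give every other player her own bundle if $Y=Y_1$, and her twin's bundle if $Y=Y_2$.

\item If no player is in a majority position, play one round in which all players bid by the rule. Give the item to the winner, update the states, and call \textsc{Divide} on the remaining items.
\end{enumerate}

\begin{theorem}\label{thm:alg}
\textsc{Divide} runs in polynomial time and gives every agent $i$ a value of at least $\frac12\TPS(v_i,b_i)$.
\end{theorem}

\begin{proof}
\emph{Every round can be played.}
Regard a twin as having the same history as her original. Step~2 changes the total amount of money from $B_i+A_i$ to $2A_i$, which is smaller. Every player in the new call keeps her budget, so her value of $A$ decreases. Steps~1 and~3 also respect \eqref{eq:pay}, and hence \eqref{eq:pay} holds throughout the history of every player. At most one player can be in a majority position, so each player is removed as soon as she is satisfied or reaches such a position. By Corollary~\ref{cor:rule}, whenever Step~3 is executed an item remains and all bids are affordable.

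\emph{Termination.}
Each call makes at most one recursive call. After Step~2 every player faces another player with the same budget, so nobody is in a majority position. The next call therefore stops or plays a round. There are at most $m$ rounds, and hence at most $2m+2$ calls.

\emph{Correctness.}
We show that every call gives its players disjoint subsets of $R$ that cover their needs, by induction from the last call to the first. This is immediate for Steps~1 and~3. In Step~2, a player and her twin have the same valuation and need, so either of their bundles suffices for her. The sets $Y_1$ and $Y_2$ are disjoint, so $v_i(R\setminus Y)\ge\frac12v_i(R)$. This covers the need of $i$, who is in a majority position.

\emph{Running time.}
The players who survive Step~1 of a call have positive needs. By correctness they receive disjoint nonempty bundles, so there are at most $m$ of them. It remains to bound the length of the numbers. In the original units, a need is a target minus a sum of item values. A bid is the budget at the start of the phase times $1$, $\frac12$ or $\frac{2x_r}{3t}$, where $t$ is the need at the start of the phase. Thus each of the at most $m$ phases of a player multiplies her budget by a rational number whose length is polynomial in the input. All budgets and bids therefore have polynomial length.
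\end{proof}

\section{Additional Results}

\subsection{Tightness of the Ratio}

\begin{proposition}\label{prop:tight}
There is an instance with two agents, each choosing a feasible share, such that for every $\rho>\frac12$ no allocation gives both agents $\rho$ times their chosen shares.
\end{proposition}

\begin{proof}
Let $s_1(v,b)=v(\items)$ if $b>\frac12$, and let $s_2(v,b)=x_2$, the second highest item value, if $b>\frac13$. For smaller entitlements the respective share is $0$. The share $s_1$ is feasible because at most one agent has $b>\frac12$. The share $s_2$ is feasible because at most two agents have $b>\frac13$, and they can be the first two to pick an item.

Take two items, each of value $1$ to both agents, and entitlements $\frac35$ and $\frac25$. The first agent chooses $s_1$, of value $2$, and the second chooses $s_2$, of value $1$. For $\rho>\frac12$ the first agent needs both items and the second needs one.
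\end{proof}

Proposition~\ref{prop:dom}, Theorem~\ref{thm:alg} and Proposition~\ref{prop:tight}, together with the comments after Definition~\ref{def:tps}, prove Theorem~\ref{thm:main}.

\begin{remark}
As in~\cite{BF24}, the impossibility uses only \emph{nice} shares. Such shares do not depend on the names of items, and a truthful report maximizes the lowest true value of a bundle that is acceptable under the report. The first property is clear. For the second, truthful reports guarantee $v(\items)$ under $s_1$ and $x_2$ under $s_2$. The value $v(\items)$ cannot be exceeded. Under $s_2$ every report makes two single items acceptable, and one of them has true value at most $x_2$. Where a share is identically $0$, every report makes the empty bundle acceptable.
\end{remark}

\subsection{A Safe Strategy for the Bidding Game}

The twin step is not available to a single agent in the bidding game. To prove Theorem~\ref{thm:safe} we replace it by strategy stealing.

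\begin{lemma}\label{lem:steal}
A player whose position satisfies $A<B$ has a bidding strategy that wins a further value of at least $\frac12X_0$.
\end{lemma}

\begin{proof}
Call the amount $\delta=(B-A)/m$ a \emph{chip}, and let $N=\lfloor A/\delta\rfloor$. The player has at least $N+m$ chips. She will bid whole numbers of chips, so by \eqref{eq:pay} her losing bids sum to at most $N$ chips.

Consider an auxiliary game between a proposer and a responder, who have $N$ chips each. For each remaining item in turn, the proposer names an integer price that he can afford. The responder either buys the item at that price, provided that she can afford it, or declines, in which case the proposer buys it. This is a finite game of perfect information in which every item is sold. By backward induction, one of the two roles has a strategy that secures $\frac12X_0$.

Our player adopts that role and strategy, and maintains a simulated play with three properties. She really wins every item that her role buys. In each round she pays at most one chip more than her role does. The other role spends exactly the sum of her losing bids. By the second property, before each round she has at least one chip more than her role has. By the third, whenever she loses a round, the other role can afford her bid.

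As the proposer, she bids the price that the strategy names. She records a win as a purchase by the proposer, and a loss as a purchase by the responder.

As the responder, let $c$ be the number of chips that the proposer has left. She bids the least price $p\in\{0,\ldots,c\}$ that the strategy declines, or $p=c+1$ if there is none. She can afford this, since either $p=0$ or the strategy accepts $p-1$. If she wins and $p\ge1$, she records that the proposer named $p-1$ and the responder bought the item. If she loses or $p=0$, then $p\le c$, and she records that the proposer named $p$ and the responder declined.

In both roles the simulated play follows the strategy and retains the three properties. Hence she wins at least $\frac12X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Whatever items the others pick, the agent can regard round $r$ as an auction of coupon $r$, as in Section~\ref{sec:model}. By Corollary~\ref{cor:rule}, she can follow the rule until she is satisfied or in a majority position. In the latter case Lemma~\ref{lem:steal} gives her a further value of at least $\frac12X_0\ge t$.
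\end{proof}

We do not know how to compute the strategy of Lemma~\ref{lem:steal} in polynomial time. Babaioff and Feige~\cite{BF24} ask whether some polynomial time bidding strategy has this guarantee. Theorem~\ref{thm:alg} computes the allocation without settling that question.

\end{document}
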